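# A one-point proof of volume rigidity at ideal points of the character variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francaviglia and Savini proved that representations of a hyperbolic lattice whose volumes tend to the maximum converge, after conjugation, to the lattice embedding. We give a short, self-contained proof. It examines the derivative of a barycentre map at a single point, and uses only calculus and textbook hyperbolic geometry.

## 1. Introduction

Let $3\le k\le m$. Let $M=\Gamma\backslash\mathbb H^k$ be a complete hyperbolic manifold of finite volume, and view $\mathbb H^k$ as a totally geodesic subspace of $\mathbb H^m$. For a linear map $A$ from a $k$-dimensional Euclidean space to an $m$-dimensional one, $\operatorname{Jac}A$ is the product of its $k$ singular values. For a smooth map $D$ we write $\operatorname{Jac}D=\operatorname{Jac}(dD)$.

As in [FK, FS], the *volume* of a representation $\rho:\Gamma\to\operatorname{Isom}(\mathbb H^m)$ is
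$$\operatorname{Vol}(\rho)=\inf_D\int_M\operatorname{Jac}D,$$
where $D:\mathbb H^k\to\mathbb H^m$ ranges over the smooth, $\rho$-equivariant, properly ending maps. *Properly ending* means the following. For each cusp group $P$, along each geodesic ray ending at the fixed point of $P$, all limit points of $D$ in $\mathbb H^m\cup\partial\mathbb H^m$ lie in the fixed set of $\rho(P)$ or in a finite union of $\rho(P)$-invariant geodesics.

**Theorem** (Francaviglia–Savini). *Let $\rho_n:\Gamma\to\operatorname{Isom}(\mathbb H^m)$ satisfy $\operatorname{Vol}(\rho_n)\to\operatorname{Vol}(M)$. Then there are $g_n\in\operatorname{Isom}(\mathbb H^m)$ such that*
$$g_n\rho_n(\gamma)g_n^{-1}x\longrightarrow\gamma x\qquad\text{for all }\gamma\in\Gamma,\ x\in\mathbb H^k .$$

For $m=k$, this says that the whole sequence $g_n\rho_ng_n^{-1}$ converges to the lattice embedding. The case $m=k=3$ is the main theorem of [FS].

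For $m>k$, it says that the conjugated sequence is relatively compact, and that every limit preserves $\mathbb H^k$ and acts there as $\Gamma$. This is the generalization given in [FS]. In that case convergence must be understood along subsequences, because the volume does not detect a twist by a homomorphism $\Gamma\to O(m-k)$.

**Corollary.** *There is $\varepsilon>0$ such that all representations with $\operatorname{Vol}(\rho)\ge\operatorname{Vol}(M)-\varepsilon$ can be conjugated into one compact set. In particular, a sequence converging to an ideal point of the Morgan–Shalen compactification eventually has volume less than $\operatorname{Vol}(M)-\varepsilon$.*

### Previous work

The volume rigidity theorem states that $\operatorname{Vol}(\rho)\le\operatorname{Vol}(M)$ and describes the case of equality. Building on ideas of Gromov, Thurston and Goldman, it was proved by Dunfield [D], Francaviglia [F] and Francaviglia–Klaff [FK]. Bucher, Burger and Iozzi [BBI] gave a cohomological version.

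The Theorem, proved in [FS], settles the $\mathrm{PSL}(2,\mathbb C)$ case of a conjecture of Guilloux [G]. Savini extended the same argument to complex and quaternionic hyperbolic lattices [S1]. He also treated the Borel invariant of one reflection lattice, by a method specific to that lattice [S2].

The proof in [FS] is the only proof of the Theorem that I know. It has five stages:

1. Build natural maps from measurable boundary maps, using ergodicity.
2. Approximate them in $C^1$ by properly ending maps, and deduce that their Jacobians tend to $1$ almost everywhere.
3. Obtain locally uniform derivative bounds, using Egorov's theorem and two propagation lemmas from [BCG1].
4. Extract a limit representation and apply continuity of the volume.
5. Identify the limit by the volume rigidity theorem.

### What is new

The contribution of this paper is the proof. It uses no boundary maps, ergodicity, $C^1$ approximation or propagation of estimates. It uses neither continuity of the volume nor the volume rigidity theorem.

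One observation replaces all of these. The Jacobian bound for a barycentre map $F$ comes from the Cauchy–Schwarz inequality for two families of vectors. One family points from $x$ to the orbit $\Gamma o$, and the other from $F(x)$ to the orbit $\rho(\Gamma)o$. If the bound is nearly attained at *one* point $x$, the two families nearly coincide. In the Klein model these vectors are the orbit points themselves. So the two orbits nearly coincide, and equivariance finishes the proof.

This argument is in §4. Sections 2, 3 and 5 prove all the background it needs. The barycentre method, Lemma 1 and the inequality in Lemma 2 are due to Besson, Courtois and Gallot [BCG1, BCG2]. Our map $F$ is a variant of the $\varepsilon$-natural maps of [BCG2, FK]. Barycentres of orbit points also appear in [So], and the potential $\log\cosh d$ appears in [JK].

We use the following textbook facts (see [R]).

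* $\Gamma$ is finitely generated, and $\sum_\gamma e^{-s\,d(o,\gamma o)}<\infty$ for $s>k-1$.
* The closure of every $\Gamma$-orbit in $\mathbb H^k\cup\partial\mathbb H^k$ contains $\partial\mathbb H^k$.
* $M$ is the union of a compact set and finitely many cusps. The cusp groups are virtually abelian.
* A virtually abelian subgroup of $\operatorname{Isom}(\mathbb H^m)$ fixes a point of $\mathbb H^m\cup\partial\mathbb H^m$ or preserves a pair of ideal points.

## 2. Barycentres

We use the Klein model. Thus $\mathbb H^m$ is the interior of the closed unit ball $B^m\subset\mathbb R^m$, geodesics are straight segments, and $\mathbb H^k=\mathbb H^m\cap\mathbb R^k$. Isometries act on $B^m$ by projective maps, and $\operatorname{Isom}(\mathbb H^k)\subset\operatorname{Isom}(\mathbb H^m)$ in the standard way. At the origin $o$, the hyperbolic and Euclidean inner products agree.

For $z\in B^m$ and $y\in\mathbb H^m$, put
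$$b_z(y)=\log\frac{1-y\cdot z}{\sqrt{1-|y|^2}},\qquad V_z=-\nabla b_z ,$$
where the gradient is hyperbolic. For ideal $z$, the function $b_z$ is the Busemann function. For interior $z$, it is $\log\cosh d(\cdot,z)$ minus a constant. Hence $|V_z|\le1$, with strict inequality for interior $z$, and
$$V_z(o)=z,\qquad dg\,(V_z(y))=V_{gz}(gy)\quad\text{for every isometry } g. \tag{1}$$
In the hyperboloid model $e^{b_z}$ is the restriction of a linear form, so $\operatorname{Hess}e^{b_z}=e^{b_z}\langle\cdot,\cdot\rangle$. Therefore
$$\operatorname{Hess}b_z(a,a)=|a|^2-\langle V_z,a\rangle^2 . \tag{2}$$

Take countably many points $z_j\in B^m$ with summable weights $w_j\ge0$, and suppose that interior points carry more than half of the total weight. The function $\sum w_jb_{z_j}$ is smooth, since the derivatives of $b_z$ are locally bounded uniformly in $z$. Its Hessian is positive definite by (2).

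This function also tends to $+\infty$ at infinity. To see this, choose finitely many interior $z_j$ carrying more than half of the weight. Use $b_{z_j}\ge d(o,\cdot)-\text{const}$ for these, and $b_{z_j}\ge-d(o,\cdot)$ for the others. So the function has a unique critical point, the *barycentre*. By (1), taking barycentres commutes with isometries.

Now let the weights depend smoothly on a point $x$ of a Riemannian manifold. Assume that $\sum w_j$ and its termwise derivatives converge absolutely and locally uniformly. The barycentre $F(x)$ is determined by
$$\sum_j w_j(x)\,V_{z_j}(F(x))=0,$$
so $F$ is smooth by the implicit function theorem. At a given $x$, put
$$A=d_xF,\qquad v_j=V_{z_j}(F(x)),\qquad \ell_j=\nabla\log w_j(x),$$
and let $\mathbb E$ denote the average over $j$ with probabilities $p_j=w_j/\sum_i w_i$. Indices with $w_j(x)=0$ can be ignored, since then $\nabla w_j(x)=0$. Differentiating the defining equation and using (2), we get
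$$Aa-\mathbb E\big[\langle v,Aa\rangle v\big]=\mathbb E\big[\langle \ell,a\rangle v\big]\qquad\text{for every tangent vector }a. \tag{3}$$
Note also that $\mathbb E|v|^2<1$.

**The map attached to $\rho$ and $s>k-1$.** For $x\in\mathbb H^k$, let $F(x)=F_{\rho,s}(x)$ be the barycentre of the points $\rho(\gamma)o$, $\gamma\in\Gamma$, with weights
$$w_\gamma(x)=\big(\cosh d(x,\gamma o)\big)^{-s}=w_\gamma(o)\,e^{-s\,b_{\gamma o}(x)} .$$
The convergence assumption holds because $\sum w_\gamma(o)<\infty$. Here $\ell_\gamma=sV_{\gamma o}(x)$, so $|\ell_\gamma|\le s$.

For $\alpha\in\Gamma$ we have $w_{\alpha\gamma}(\alpha x)=w_\gamma(x)$. Hence $F$ is $\rho$-equivariant, the total weight is $\Gamma$-invariant, and
$$p_\gamma(x)\le e^{s\,d(x,\alpha x)}\,p_\gamma(\alpha^{-1}x)=e^{s\,d(x,\alpha x)}\,p_{\alpha\gamma}(x). \tag{4}$$

## 3. The Jacobian inequality and near-equality

For $0\le h<1$ and $1/k\le t<1$, put
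$$\varphi(h)=\frac{k-1}{\sqrt k}\cdot\frac{\sqrt h}{1-h},\qquad G(t)=\varphi(t)\,\varphi\Big(\frac{1-t}{k-1}\Big)^{k-1}.$$
The function $\varphi$ is increasing, and $\varphi(1/k)=G(1/k)=1$.

**Lemma 1.** *The function $G$ is strictly decreasing. If $h_1,\dots,h_k\in[0,1)$ have sum at most $1$ and $t=\max(1/k,h_1,\dots,h_k)$, then $\prod\varphi(h_i)\le G(t)$.*

*Proof.* The function $G^2$ is a constant multiple of $t(1-t)^{k-3}(k-2+t)^{2-2k}$. Its logarithmic derivative is
$$\frac{(kt-1)(t-k+2)}{t(1-t)(k-2+t)},$$
which is negative on $(1/k,1)$ because $k\ge3$.

The inequality is clear if $t=1/k$, so assume $t=h_1$. Maximize $\prod_{i\ge2}\varphi(h_i)$ over the compact set given by $0\le h_i\le t$ and $\sum_{i\ge2}h_i\le1-t$. The maximum is positive.

For two of these variables $a,b$, the product $\varphi(a)^2\varphi(b)^2$ is a constant multiple of $q/(c+q)^2$, where $q=ab$ and $c=1-a-b$. This is strictly increasing in $q\in[0,c]$, and $(\frac{a+b}2)^2\le t\le c$. So replacing unequal $a,b$ by their mean increases the product. At the maximum, therefore, $h_2=\dots=h_k\le\frac{1-t}{k-1}$. ∎

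**Lemma 2.** *Let $\ell$ and $v$ be random vectors in $\mathbb R^k$ and $\mathbb R^m$ with $\mathbb E|\ell|^2\le s^2$ and $\mathbb E|v|^2<1$, where $s>0$. Let $A:\mathbb R^k\to\mathbb R^m$ be a linear map satisfying (3). Then*
$$J:=\Big(\frac{k-1}{s}\Big)^k\operatorname{Jac}A\le1 .$$
*If $J\to1$ along a sequence of such data, then there are linear isometric embeddings $Q:\mathbb R^k\to\mathbb R^m$ with $\mathbb E|v-Q\ell/s|^2\to0$.*

*Proof.* Put $u=\ell/s$. By the singular value decomposition, there are an orthonormal basis $e_1,\dots,e_k$ and a linear isometric embedding $Q$ with $Ae_i=\lambda_iQe_i$ and $\lambda_i\ge0$. Put
$$h_i=\mathbb E\langle v,Qe_i\rangle^2,\qquad h_i'=\mathbb E\langle u,e_i\rangle^2,\qquad c_i=\mathbb E\big[\langle u,e_i\rangle\langle v,Qe_i\rangle\big].$$
Then $\sum h_i<1$ and $\sum h_i'\le1$.

Take $a=e_i$ in (3) and pair with $Qe_i$. This gives $\lambda_i(1-h_i)=sc_i$. So $c_i\ge0$ and
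$$J=\prod_{i=1}^k\frac{(k-1)\,c_i}{1-h_i}. \tag{5}$$
By Cauchy–Schwarz, $c_i\le\sqrt{h_ih_i'}$. By the AM–GM inequality, $\prod h_i'\le k^{-k}$. With $t$ as in Lemma 1, we obtain
$$J\le\prod\varphi(h_i)\le G(t)\le1 .$$

If $J\to1$, this forces $t\to1/k$. Applying AM–GM to (5) then gives
$$\sum c_i\ \ge\ \frac{k(1-t)}{k-1}\,J^{1/k}\longrightarrow1 .$$
Since $\mathbb E|v-Qu|^2\le2-2\sum c_i$, the lemma follows. ∎

## 4. Proof of the Theorem

We need only one property of the volume. It is the counterpart of the properly ending approximation that [FS] quotes from [FK], and we prove it in §5.

**Lemma 3.** *For every $\rho$ and every $s>k-1$, we have $\operatorname{Vol}(\rho)\le\int_M\operatorname{Jac}F_{\rho,s}$.*

Let $s_n=k-1+1/n$ and $F_n=F_{\rho_n,s_n}$. By Lemma 2, $\operatorname{Jac}F_n\le\kappa_n:=(s_n/(k-1))^k$ everywhere, and $\kappa_n\to1$.

**Step 1: one good point.** Fix a closed ball $K\subset\mathbb H^k$ of positive radius that embeds in $M$. Let $x_n$ maximize $\operatorname{Jac}F_n$ on $K$. By Lemma 3,
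$$\operatorname{Vol}(\rho_n)\le\kappa_n\operatorname{Vol}(M)-\big(\kappa_n-\operatorname{Jac}F_n(x_n)\big)\operatorname{Vol}(K).$$
Hence $\operatorname{Jac}F_n(x_n)\to1$.

Write $p_{n,\gamma}$ for the probabilities defining $F_n(x_n)$. Lemma 2 gives linear isometric embeddings $Q_n:T_{x_n}\mathbb H^k\to T_{F_n(x_n)}\mathbb H^m$ with
$$\sum_\gamma p_{n,\gamma}\,\big|V_{\rho_n(\gamma)o}(F_n(x_n))-Q_nV_{\gamma o}(x_n)\big|^2\longrightarrow0. \tag{6}$$

**Step 2: the two orbits are close on average.** Choose $f_n\in\operatorname{Isom}(\mathbb H^k)$ with $f_n(x_n)=o$. Then choose $f_n'\in\operatorname{Isom}(\mathbb H^m)$ with $f_n'(F_n(x_n))=o$ and $df_n'\circ Q_n=df_n$ on $T_{x_n}\mathbb H^k$. By (1), the norm in (6) equals the Euclidean distance $|f_n'\rho_n(\gamma)o-f_n\gamma o|$.

Since $x_n\in K$, the maps $f_n^{-1}$ stay in a compact subset of $\operatorname{Isom}(\mathbb H^m)$. They are therefore uniformly Lipschitz on $B^m$ for the Euclidean metric. Set
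$$g_n=f_n^{-1}f_n',\qquad \sigma_n=g_n\rho_ng_n^{-1},\qquad \delta_n(\gamma)=|g_n\rho_n(\gamma)o-\gamma o|^2 .$$
Then (6) gives $\sum_\gamma p_{n,\gamma}\,\delta_n(\gamma)\to0$.

**Step 3: from averages to points.** For each $\alpha\in\Gamma$, inequality (4) gives
$$\sum_\gamma p_{n,\gamma}\,\delta_n(\alpha\gamma)\le e^{s_nd(x_n,\alpha x_n)}\sum_\gamma p_{n,\alpha\gamma}\,\delta_n(\alpha\gamma)\longrightarrow0 .$$
An infimum is at most an average, so $\inf_\gamma\sum_{\alpha\in S}\delta_n(\alpha\gamma)\to0$ for every finite $S\subset\Gamma$. Letting $S$ exhaust $\Gamma$ slowly enough, we find $\gamma_n\in\Gamma$ with $\delta_n(\alpha\gamma_n)\to0$ for every $\alpha$. With $y_n=g_n\rho_n(\gamma_n)o$ and $\xi_n=\gamma_no$, this reads
$$|\sigma_n(\alpha)y_n-\alpha\xi_n|\longrightarrow0\qquad\text{for every }\alpha\in\Gamma. \tag{7}$$

**Step 4: conclusion.** Fix $\gamma\in\Gamma$ and put $\psi_n=\sigma_n(\gamma)$. It suffices to show that every subsequence has a further subsequence along which $\psi_n\to\gamma$ on $\mathbb H^k$. So we may assume that $\xi_n\to\xi\in B^k$. Applying (7) to $\alpha$ and to $\gamma\alpha$, we see that

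$(*)$ every point $\eta=\alpha\xi$ of $\Gamma\xi$ is the limit of points $\eta_n=\sigma_n(\alpha)y_n$ with $\psi_n\eta_n\to\gamma\eta$.

The usual three-point argument shows that $(\psi_n)$ is bounded. Take three distinct points of $\Gamma\xi$, and consider the triangles spanned by their approximations in $(*)$. The sides converge to nondegenerate segments, so they stay within bounded hyperbolic distance of $o$. Hence $\psi_no$ stays within bounded distance of all three sides of the image triangles, whose vertices also converge to three distinct points. An ideal accumulation point of $\psi_no$ would be an endpoint of all three limiting sides, which is impossible.

So along a subsequence $\psi_n$ converges to an isometry $\psi$, uniformly on $B^m$. By $(*)$, $\psi=\gamma$ on $\Gamma\xi$. By continuity, $\psi=\gamma$ on $\partial\mathbb H^k$, and therefore on $\mathbb H^k$. ∎

*Proof of the Corollary.* Letting $s\downarrow k-1$ in Lemmas 2 and 3 gives $\operatorname{Vol}(\rho)\le\operatorname{Vol}(M)$ for every $\rho$. Let $\mathcal C$ be the compact set of representations satisfying $d(o,\rho(\gamma)o)\le d(o,\gamma o)+1$ for all $\gamma$ in a fixed finite generating set. If no $\varepsilon$ worked for $\mathcal C$, there would be a sequence with $\operatorname{Vol}(\rho_n)\to\operatorname{Vol}(M)$ and no term conjugate into $\mathcal C$. This contradicts the Theorem. Finally, a sequence converging to an ideal point leaves every compact subset of the character variety. ∎

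## 5. The cusps: proof of Lemma 3

We make $F=F_{\rho,s}$ properly ending by coning it off far out in each cusp. Write a cusp as $P\backslash(\mathbb R^{k-1}\times[0,\infty))$, with metric $e^{-2t}|dx|^2+dt^2$ and boundary $T=P\backslash\mathbb R^{k-1}$. We will replace $F$ on this cusp by a properly ending map of volume at most $C\operatorname{Area}(T)$. Here and below, $C$ denotes constants depending only on $k$ and $s$. This suffices, because shrinking the cusp makes $\operatorname{Area}(T)$ arbitrarily small.

The volume of a map does not depend on the metric of its domain. We may therefore compute with the product metric $|dx|^2+dt^2$.

**A contracting flow.** Choose a $\rho(P)$-invariant set $Z\subset B^m$ consisting of one point or of two ideal points. Let $b_Z$ be the average of the functions $b_z$, $z\in Z$. The field $X=-\nabla b_Z$ has norm at most $1$, and its flow $\Phi_\tau$ commutes with $\rho(P)$.

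If $Z$ is a point, every flow line converges to it as $\tau\to+\infty$. If $Z$ spans a geodesic $L$, then $b_Z=\log\cosh d(\cdot,L)+\text{const}$, and every flow line converges to a point of $L$.

Along the flow, the logarithmic derivative of a $k$-dimensional volume element is minus the trace of $\operatorname{Hess}b_Z$ on its $k$-plane. By (2), this trace is at least $k-1$. So for $\tau\ge0$, the map $\Phi_\tau$ multiplies $k$-volumes by at most $e^{-(k-1)\tau}$.

**The new map.** Fix, once and for all, smooth functions $r,\theta,\tau:[0,\infty)\to[0,\infty)$ such that:

* $r(t)=t$ near $0$, and $r$ is constant on $[1,\infty)$;
* $\theta=0$ near $0$, $\theta\le\frac12$ everywhere, and $\theta=\frac12$ on $[1,\infty)$;
* $\tau=0$ on $[0,1]$, and $\tau(t)=t$ on $[2,\infty)$.

Give each point $\rho(\gamma)o$ the weight $p_\gamma(x,r(t))$, and add each point of $Z$ with weight $\theta(t)^2$. The orbit points carry at least two thirds of the total weight, so the barycentre $\widetilde F(x,t)$ is defined. Put
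$$D(x,t)=\Phi_{\tau(t)}\big(\widetilde F(x,t)\big).$$
This map is smooth and $P$-equivariant, and it equals $F$ near $t=0$. It therefore extends equivariantly over the translates of the horoball and glues smoothly to $F$. For $t\ge2$ we have $D(x,t)=\Phi_t(\widetilde F(x,1))$, so $D$ ends properly in this cusp.

**Its volume.** The map $d\widetilde F$ satisfies (3) with $\mathbb E|\ell|^2\le C$. For the orbit points, this is because $|\nabla\log p_\gamma|\le2s$ on $\mathbb H^k$, and $(x,t)\mapsto(x,r(t))$ is $C$-Lipschitz from the product metric to the hyperbolic metric. Each added point contributes at most $4\theta'(t)^2$.

Since the flow preserves $X$, we have $dD=d\Phi_\tau\circ A$, where
$$Aa=d\widetilde F(a)+d\tau(a)\,X$$
and $X$ is evaluated at $\widetilde F(x,t)$.

Where $d\tau\ne0$, the added points have equal weights and total probability at least $1/5$. There $X=\mathbb E[\chi v]$, where $\chi\le5$ is the indicator function of the added points divided by their total probability. Hence
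$$X-\mathbb E\big[\langle v,X\rangle v\big]=\mathbb E\big[(\chi-\langle v,X\rangle)\,v\big].$$
It follows that $A$ also satisfies (3), with $\ell$ replaced by $\ell+(\chi-\langle v,X\rangle)\nabla\tau$. This vector again has mean square at most $C$.

Lemma 2 now gives $\operatorname{Jac}A\le C$ everywhere, so $\operatorname{Jac}D\le Ce^{-(k-1)\tau(t)}$. Integrating over $T\times[0,\infty)$ gives the bound $C\operatorname{Area}(T)$. ∎

**Remark (signed volume).** Suppose that $m=k$, that $M$ is oriented, and that $\rho$ preserves orientation. Suppose also, as in [F], that each $\rho(P)$ fixes an ideal point, and take $Z$ to be that point. Then $D$ eventually sends vertical rays to unit-speed geodesic rays ending at $Z$, so it is a pseudo-developing map in the sense of [D, F]. The signed volume of $\rho$ is $\int_MD^*\mathrm{vol}$, whose absolute value is at most $\int_M\operatorname{Jac}D$. For such representations Lemma 3, and hence the Theorem, also holds for the absolute value of the signed volume. By [K], the signed volume agrees with the cohomological volume of [BBI].
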